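\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\hB}{\widehat{B}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\hT}{\widehat{T}}

\begin{document}

\title{Integral $\ell^1$-invisibility and a question of L\"oh}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an amenable cover of multiplicity $k$ makes integral homology classes of degree $n\geq k$ invisible with integer coefficients: over any essentially free probability measure preserving action of the fundamental group, their images in group homology bound integrable integer-valued chains. This contains theorems of Frigerio and of L\"oh, Moraschini and Sauer. We then show that the cover cannot be replaced by the mere vanishing of the $\ell^1$-seminorm. In every dimension $n\geq 4$, and in no smaller one, there is a closed manifold with zero simplicial volume which is not $\ell^1$-invisible. This answers a question of L\"oh.
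\end{abstract}
\maketitle

A class $\alpha\in H_n(X;\R)$ is called \emph{$\ell^1$-invisible} if it lies in the kernel of the natural map
$$
\iota_n\colon H_n(X;\R)\to H_n^{\ell^1}(X;\R)\ ,
$$
and a closed oriented manifold is called $\ell^1$-invisible if its fundamental class is. Invisible classes have zero $\ell^1$-seminorm, so the following result refines the homological form of Gromov's Vanishing Theorem~\cite{Gro}.

\begin{thmintro}[Frigerio~\cite{Fri}]\label{old:thm}
If a space $X$ has an amenable open cover of multiplicity $k$, then $\iota_n=0$ for all $n\geq k$.
\end{thmintro}

Later work went in two directions. With real coefficients, L\"oh and Sauer~\cite{LS} factored $\iota_*$ through the nerve of a convex amenable cover, and vanishing theorems were extended to boundedly acyclic covers in~\cite{Iva,Rap,LLM}. Recently Capovilla, Casali and Moraschini~\cite{CCM} obtained $\ell^1$-invisibility from colourings. With integer coefficients, L\"oh, Moraschini and Sauer~\cite[Theorem 6.1]{LMS} considered a finite aspherical complex with a cover as in Theorem~\ref{old:thm}. They proved that integral classes of degree $n\geq k$ have zero seminorm with coefficients in $L^\infty(\Omega;\Z)$, for every essentially free probability measure preserving (p.m.p.) action of the fundamental group on a space $\Omega$.

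Our first result shows that in the integral setting the class itself vanishes. We denote by $H_*^{\ell^1}(\G;\Omega)$ the homology of the $\ell^1$-completion of the bar complex of $\G$ with coefficients in $L^\infty(\Omega;\Z)$ (see Section~\ref{prelim:sec}).

\begin{thmintro}\label{integral:thm}
Let $X$ be a path connected space with countable fundamental group $\G$, and suppose that $X$ has an amenable open cover of multiplicity $k$. Then, for every essentially free p.m.p.~action of $\G$ on a standard probability space $\Omega$ and every $n\geq k$, the composition
$$
H_n(X;\Z)\to H_n(\G;\Z)\to H_n^{\ell^1}(\G;\Omega)
$$
is zero.
\end{thmintro}

Integration over $\Omega$ gives back Theorem~\ref{old:thm}, and truncation gives back the theorem of~\cite{LMS} (Remark~\ref{recover:rem}). The proof also gives a bound which does not depend on $n$: a cycle $z$ subordinate to the cover has a normalized filling of norm at most $(k+\varepsilon)\|z\|_1$.

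The strongest extension of Theorem~\ref{old:thm} one could hope for would involve no cover at all: \emph{is every class with zero $\ell^1$-seminorm $\ell^1$-invisible?} L\"oh asked this for fundamental classes of closed manifolds~\cite[p.~258]{Loeh}, and the general question is recorded in~\cite[Remark 1.1]{Fri}. To our knowledge both have remained open. We answer them in every degree.

\begin{thmintro}\label{counter:thm}
Let $n\geq 1$.
\begin{enumerate}
\item There exists a closed oriented connected $n$-manifold which has zero simplicial volume and is not $\ell^1$-invisible if and only if $n\geq 4$.
\item There exist a space $X$ and a class $\alpha\in H_n(X;\R)$ with $\|\alpha\|_1=0$ and $\iota_n(\alpha)\neq 0$ if and only if $n\geq 2$. One may take $\alpha$ integral and $X$ an aspherical CW complex, which may be chosen finite if $n\geq 4$.
\end{enumerate}
\end{thmintro}

By L\"oh's finiteness criterion~\cite{Loeh}, the interior of a compact oriented manifold has finite simplicial volume exactly when all its boundary components are $\ell^1$-invisible. Applying this to $M\times[0,1]$ we get:

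\begin{corintro}
For every $n\geq 4$ there is a closed oriented connected $n$-manifold $M$ with $\|M\|=0$ and $\|M\times\R\|=\infty$.
\end{corintro}

The proof of Theorem~\ref{integral:thm} combines the telescoping sum of~\cite{Fri} with the Ornstein--Weiss theorem, which was brought to amenable covers in~\cite{Sau,LMS}. Our maps $\Phi_j$ are versions of the Rokhlin chain maps of~\cite{LMS}; the new point is that the homotopies between them are summable.

Non-zero classes of zero seminorm have long been known in bounded cohomology~\cite{Soma,FFPS}, hence by duality in $\ell^1$-homology. In Theorem~\ref{counter:thm} such a class must be represented by a finite cycle, and for manifolds the fundamental group must be finitely presented. We achieve the former in an infinite cyclic cover of a negatively curved complex, on whose homology the deck transformation has a unipotent Jordan block. We achieve the latter by coupling this cover with a fibred hyperbolic $3$-manifold. The final passage from homology classes to manifolds is due to Heuer and L\"oh~\cite{HL}.

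\section{Preliminaries}\label{prelim:sec}

\subsection*{Amenable covers}
An open cover of $X$ is \emph{amenable} if $\pi_1(U,x)$ has amenable image in $\pi_1(X,x)$ for every member $U$ and every $x\in U$. Its \emph{multiplicity} is the largest number of members with a common point.

\subsection*{$\ell^1$-homology}
Unless otherwise stated, $C_*(X)$ and $H_*(X)$ denote real singular chains and homology. The norm $\|\sum a_\sigma\sigma\|_1=\sum|a_\sigma|$ induces the $\ell^1$-seminorm on $H_*(X)$, and $H_*^{\ell^1}(X)$ is the homology of the completion of $C_*(X)$. The simplicial volume $\|M\|$ of a closed oriented manifold is the seminorm of its fundamental class; for open manifolds one uses locally finite cycles. Continuous maps do not increase seminorms and send invisible classes to invisible classes. A cochain with values in a Banach space is \emph{bounded} if it is bounded on the set of singular simplices. It then extends continuously to $\ell^1$-chains. We write $\delta F=F\circ\partial$.

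For a group $\G$ we use the bar complex, whose $n$-simplices are the tuples $(g_0,\dots,g_n)\in\G^{n+1}$ modulo left translation. If $X$ is path connected, the classifying map induces an isomorphism $H_*^{\ell^1}(X)\cong H_*^{\ell^1}(\pi_1(X))$ (see~\cite{Loeh} and~\cite[Section 1]{Fri}).

\subsection*{Integrable chains}
Let a countable group $\G$ act on a standard probability space $(\Omega,\mu)$ by an essentially free p.m.p.~action. After removing a null set, the action is free. Let $R_n\subseteq\Omega^{n+1}$ be the set of tuples whose entries lie in a single orbit, with the measure
$$
\mu_n(E)=\int_\Omega \#\{x\in E\mid x_0=\omega\}\,d\mu(\omega)\ .
$$
Since $\mu$ is invariant, any other coordinate gives the same measure. Put $C_n^{\ell^1}(\G;\Omega)=L^1(R_n;\Z)$. Summation along the fibres of the maps which delete or repeat an entry defines norm non-increasing face and degeneracy operators. We get a simplicial abelian group, whose homology is $H_*^{\ell^1}(\G;\Omega)$. The coordinates $(\omega,g_1^{-1}\omega,\dots,g_n^{-1}\omega)$ identify $R_n$ with $\Omega\times\G^n$, and $C_*^{\ell^1}(\G;\Omega)$ with the completed bar complex with coefficients in $L^\infty(\Omega;\Z)$.

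A tuple is \emph{degenerate} if two consecutive entries agree. The \emph{normalized} complex $\overline C_*$ is the quotient of $C_*^{\ell^1}(\G;\Omega)$ by the chains supported on degenerate tuples. It has the same homology~\cite[Theorem 8.3.8]{Wei}, and it is complete for the norm $|c|_1$ obtained by integrating $|c|$ over the non-degenerate tuples.

Let $\varphi_0,\dots,\varphi_n\colon\Omega\to\Omega$ be Borel maps with $\varphi_i(\omega)\in\G\omega$ for all $\omega$. We define a chain by
$$
[\varphi_0,\dots,\varphi_n](x)=\#\{\omega\mid(\varphi_0(\omega),\dots,\varphi_n(\omega))=x\}\ .
$$
The space $\Omega$ splits into countably many Borel sets on which every $\varphi_i$ agrees with an element of $\G$, and on each of them $\omega\mapsto(\varphi_i(\omega))_i$ is a measure preserving injection into $R_n$. So this chain is integrable, and
\begin{equation}\label{mass:eq}
\big|[\varphi_0,\dots,\varphi_n]\big|_1=\mu\{\omega\mid(\varphi_0(\omega),\dots,\varphi_n(\omega))\text{ is non-degenerate}\}\ .
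\end{equation}
Its $i$-th face is obtained by deleting $\varphi_i$, and
\begin{equation}\label{right:eq}
[\varphi_0g,\dots,\varphi_ng]=[\varphi_0,\dots,\varphi_n]\qquad\text{for all }g\in\G\ .
\end{equation}
The map $H_*(\G;\Z)\to H_*^{\ell^1}(\G;\Omega)$ comes from the inclusion of the constant functions, that is, from $(g_0,\dots,g_n)\mapsto[g_0^{-1},\dots,g_n^{-1}]$.

\subsection*{Three known results}

\begin{thm}[Ornstein--Weiss~\cite{OW}]\label{OW:thm}
Outside a null set, the orbit relation of a p.m.p.~action of a countable amenable group on a standard probability space is an increasing union of Borel equivalence relations with finite classes.
\end{thm}

\begin{thm}[Mineyev~\cite{Min}]\label{Min:thm}
Let $Z$ be an aspherical CW complex with hyperbolic fundamental group $G$, let $V$ be a Banach space with a linear isometric $G$-action, and let $j\geq 2$. Then every class in $H^j(Z;V)$ is represented by a bounded $G$-equivariant cocycle $C_j(\widetilde Z)\to V$.
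\end{thm}

Mineyev states this as the surjectivity of $H^j_b(G;V)\to H^j(G;V)$. To get the form above, choose an equivariant map of sets $\widetilde Z\to G$ and apply it to the vertices of singular simplices.

\begin{thm}[{Heuer--L\"oh~\cite[Theorem 8.1]{HL}}]\label{HL:thm}
Let $Z$ be an aspherical CW complex with finitely presented fundamental group, and let $\zeta\in H_n(Z)$ be an integral class, where $n\geq 4$. Then there are a closed oriented connected $n$-manifold $M$, a map $h\colon M\to Z$ and an integer $m\geq 1$ such that $h_*[M]=m\zeta$ and $\|M\|=m\|\zeta\|_1$.
\end{thm}

\section{Proof of Theorem~\ref{integral:thm}}

\subsection*{Colouring a cycle}
Let $\{U_i\}$ be the cover and take $\alpha\in H_n(X;\Z)$. There are a finite simplicial complex $P$, a map $u\colon|P|\to X$ and an integral simplicial cycle $z$ with $u_*[z]=\alpha$. After subdividing, the closed star of each vertex $v$ is mapped into some $U_{i(v)}$. Declare adjacent vertices $v,w$ equivalent if $i(v)=i(w)$, and call \emph{colours} the classes of the equivalence relation so generated. The image of a simplex lies in $U_{i(v)}$ for each of its vertices $v$, so every simplex has at most $k$ colours.

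The graph spanned by a colour $\kappa$ is connected and is mapped into a single $U_i$. Join the basepoint of $X$ to the image of one vertex of this graph, and continue along images of edge paths of the graph to obtain a path $\lambda_v$ to $u(v)$ for every $v\in\kappa$. We label each oriented edge of $P$ by
$$
\gamma(v,w)=[\lambda_v*u|_{[v,w]}*\lambda_w^{-1}]\in\G\ .
$$
The labels of the edges with both ends in $\kappa$ then lie in an amenable subgroup $H_\kappa<\G$.

Order the vertices of $P$ so that every colour is an interval, and list the vertices of each simplex increasingly. To a simplex $\sigma=(v_0,\dots,v_m)$ we associate $g_0=1$ and $g_i=\gamma(v_0,v_i)$ for $i\geq1$. The chain map $\sigma\mapsto(g_0,\dots,g_m)$ induces the composition $H_*(P;\Z)\to H_*(X;\Z)\to H_*(\G;\Z)$. Thus, if we set $\Phi_0(\sigma)=[g_0^{-1},\dots,g_m^{-1}]$, the image of $\alpha$ in $H_n^{\ell^1}(\G;\Omega)$ is represented by $\Phi_0(z)$. Theorem~\ref{integral:thm} is therefore a consequence of the following:

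\begin{prop}\label{fill:prop}
Let $n\geq k$ and $\varepsilon>0$. There is $b\in\overline C_{n+1}$ such that $\partial b=\Phi_0(z)$ and $|b|_1\leq(k+\varepsilon)\|z\|_1$.
\end{prop}

\begin{proof}
Let $\eta=\varepsilon/(2n+2)$. For every colour $\kappa$ and every $j\geq 1$, Theorem~\ref{OW:thm} gives a Borel subrelation $E_{\kappa,j}$ of the orbit relation of $H_\kappa$, with finite classes, such that
$$
\mu\{\omega\mid(\omega,h^{-1}\omega)\notin E_{\kappa,j}\}\leq 2^{-j}\eta
$$
for each of the finitely many labels $h$ of edges with both ends in $\kappa$. Fix a Borel linear order on $\Omega$. For $v\in\kappa$, let $s_{v,j}(\omega)$ be the least element of the $E_{\kappa,j}$-class of $\omega$, and let $s_{v,0}$ be the identity.

For a simplex $\sigma=(v_0,\dots,v_m)$ and $j\geq 0$, put $\varphi_i^j=s_{v_i,j}\circ g_i^{-1}$ and
$$
\Phi_j(\sigma)=[\varphi^j_0,\dots,\varphi^j_m]\ ,\qquad
Q_j(\sigma)=\sum_{l=0}^m(-1)^l[\varphi^j_0,\dots,\varphi^j_l,\varphi^{j+1}_l,\dots,\varphi^{j+1}_m]\ .
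$$
Deleting $v_0$ replaces each $g_i^{-1}$ by $g_i^{-1}g_1$, so by~\eqref{right:eq} these formulas are compatible with faces. Hence $\Phi_j$ is a chain map, and the usual prism computation gives $\partial Q_j+Q_j\partial=\Phi_{j+1}-\Phi_j$.

Suppose that $v_i$ and $v_{i+1}$ have the same colour. If $h=\gamma(v_i,v_{i+1})$, then $g_{i+1}^{-1}=h^{-1}g_i^{-1}$. Since $g_i$ preserves $\mu$, we get
\begin{equation}\label{agree:eq}
\mu\{\omega\mid\varphi_i^j(\omega)\neq\varphi_{i+1}^j(\omega)\}\leq 2^{-j}\eta\qquad\text{for all }j\geq1\ .
\end{equation}

Now let $\sigma$ have dimension $n$. Two of its last $k+1$ vertices share a colour. As colours are intervals, there is $i\geq n-k$ such that $v_i$ and $v_{i+1}$ share a colour. The $l$-th term of $Q_j(\sigma)$ contains the consecutive entries $\varphi^j_i,\varphi^j_{i+1}$ if $l>i$, and the consecutive entries $\varphi^{j+1}_i,\varphi^{j+1}_{i+1}$ if $l\leq i$. By~\eqref{mass:eq} and~\eqref{agree:eq},
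$$
|\Phi_j(\sigma)|_1\leq2^{-j}\eta\ ,\qquad |Q_j(\sigma)|_1\leq(n+1)2^{-j}\eta\qquad\text{for all }j\geq1\ .
$$
For $j=0$, the estimate~\eqref{agree:eq} still applies to the terms with $l\leq i$. There are at most $k$ other terms, so $|Q_0(\sigma)|_1\leq k+(n+1)\eta$.

It follows that $b=-\sum_{j\geq0}Q_j(z)$ converges in $\overline C_{n+1}$, with $|b|_1\leq(k+\varepsilon)\|z\|_1$. Finally, $\partial b=\Phi_0(z)-\lim_j\Phi_j(z)=\Phi_0(z)$.
\end{proof}

\begin{rem}\label{recover:rem}
Integration over the first factor of $\Omega\times\G^n$ is a chain map from $C_*^{\ell^1}(\G;\Omega)$ to the real $\ell^1$-bar complex, which restricts to the usual inclusion on the integral bar complex. So the image of $\alpha$ in $H_n^{\ell^1}(\G)\cong H_n^{\ell^1}(X)$ vanishes. As integral classes span $H_n(X)$, this is Theorem~\ref{old:thm}. Countability is no restriction here: the proof works for any countable subgroup of $\pi_1(X)$ containing the labels, acting for instance by its Bernoulli shift on $[0,1]^\G$.

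On the other hand, write $\Phi_0(z)=\partial b$ in $C_*^{\ell^1}(\G;\Omega)$, and approximate $b$ by a finite chain $b'$ with coefficients in $L^\infty(\Omega;\Z)$. Then $\Phi_0(z)-\partial b'$ is a finite cycle of arbitrarily small norm. When $X$ is aspherical, this is~\cite[Theorem 6.1]{LMS}.
\end{rem}

\section{Detecting classes in $\ell^1$-homology}

Bounded cocycles vanish on classes of zero seminorm, so we will use cocycles with values in a non-Hausdorff quotient of a Banach space. Let $A=\ell^1(\Z)$ be the commutative Banach algebra of real series $\sum_{m\in\Z}a_mt^m$ with $\sum|a_m|<\infty$, and set
$$
\Lambda=\R[t,t^{-1}]\subseteq A\ ,\qquad \overline A=A/(1-t)^2A\ .
$$
Here we do \emph{not} take the closure of the ideal. Multiplication by $1-t$ is injective on $A$, since a summable constant sequence is zero. Moreover,
\begin{equation}\label{nonzero:eq}
1-t\neq0\quad\text{in }\overline A\ .
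\end{equation}
Indeed, $1-t=(1-t)^2x$ would give $1=(1-t)x$, but the coefficients of $(1-t)x$ add up to zero.

\begin{defn}
A \emph{detector} of degree $n$ on a space $Z$ is a bounded cochain $F\colon C_n(Z)\to A$ such that $\delta F=(1-t)^2F'$ for a (necessarily unique) bounded cochain $F'\colon C_{n+1}(Z)\to A$. Its reduction $\overline F\colon C_n(Z)\to\overline A$ is a cocycle.
\end{defn}

\begin{lemma}\label{detect:lemma}
Let $F$ be a detector and let $\zeta\in H_n(Z)$. If $\langle\overline F,\zeta\rangle\neq0$, then $\zeta$ is not $\ell^1$-invisible.
\end{lemma}

\begin{proof}
Suppose that a cycle $z$ representing $\zeta$ bounds an $\ell^1$-chain $b$. The identity $F\circ\partial=(1-t)^2F'$ extends to $\ell^1$-chains by continuity, so $F(z)=(1-t)^2F'(b)$ vanishes in $\overline A$.
\end{proof}

Let $F$ be a detector on $Z$, and let $c$ be a bounded $A$-valued cocycle on $Z'$. The cross product $F\times c$ takes a simplex $(\sigma,\sigma')$ of $Z\times Z'$ to the product of the value of $F$ on the front face of $\sigma$ and the value of $c$ on the back face of $\sigma'$. It is bounded, and $\delta(F\times c)=(1-t)^2F'\times c$. Hence $F\times c$ is again a detector.

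\section{An infinite cyclic cover}

In this section $d\in\{2,3\}$ is fixed.

\subsection*{The complex $B$}

\begin{lemma}\label{W:lemma}
There are a closed oriented connected hyperbolic $d$-manifold $\Sigma$ admitting an orientation-reversing isometry, and a compact oriented connected hyperbolic $(d+1)$-manifold $W$ whose boundary is totally geodesic and consists of four copies of $\Sigma$.
\end{lemma}

\begin{proof}
We use the standard reflection construction (see~\cite{DJ}). Let $D\subseteq\mathbb H^{d+1}$ be the compact right-angled dodecahedron if $d=2$, and the compact right-angled $120$-cell if $d=3$. Number its facets $D_0,\dots,D_m$ so that the other facets meeting $D_0$ are $D_1,\dots,D_r$. Thus $(m,r)$ is $(11,5)$ or $(119,12)$. In $D\times(\Z/2)^m$, identify $(x,v)$ with $(x,v+e_i)$ whenever $x\in D_i$ and $i\geq1$. The result is a compact connected hyperbolic manifold with totally geodesic boundary, oriented by the parity of $v$.

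It has $2^{m-r}$ boundary components, each isometric to the image $\Sigma$ of $D_0\times(\Z/2)^r$. Translation by $e_1$ reverses the orientation of $\Sigma$. To obtain $W$, glue all but four of the components in pairs by orientation-reversing isometries.
\end{proof}

Choose isometries $\rho_i\colon\partial_iW\to\Sigma$, $i=1,\dots,4$, of degrees $+1,-1,-1,+1$ respectively. Let $B$ be obtained by attaching $W$ to a single copy of $\Sigma$ along these four maps, and let $G=\pi_1(B)$. Pull back a smooth triangulation of $\Sigma$ to $\partial W$ and extend it over $W$. This makes $B$ a finite CW complex. We orient its top cells like $W$, and we call a $d$-cell \emph{interior} if it does not lie in $\Sigma$.

Near a point of $\Sigma$, the space $B$ consists of four hyperbolic half-balls glued along their totally geodesic faces. So $B$ is locally CAT$(-1)$~\cite[Chapter II.11]{BH}. Consequently $B$ is aspherical and $G$ is hyperbolic~\cite[Chapters II.4 and III.H]{BH}. Let $L_j$ be the Banach space of summable cellular $j$-chains of the universal cover $\tB$.

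\begin{lemma}\label{iso:lemma}
There is $\nu>0$ such that $\|\partial x\|_1\geq\nu\|x\|_1$ for every $x\in L_{d+1}$.
\end{lemma}

\begin{proof}
Consider the graph whose vertices are the top cells of $\tB$ and whose edges are the lifts of interior $d$-cells. The components of $\partial W$ are $\pi_1$-injective in $W$, so $W$ is $\pi_1$-injective in the graph of spaces $B$. Each component of our graph is therefore a copy of the dual graph of the triangulation of $\widetilde W$. The group $\pi_1(W)$ acts freely and cocompactly on it, and is non-amenable because it contains $\pi_1(\Sigma)$. By F\o lner's criterion there is $\nu>0$ such that at least $\nu\cdot\#J$ edges leave any finite set $J$ of vertices.

Let $x$ be a finite chain. The coefficient of $\partial x$ on the interior cell between $\tau$ and $\tau'$ is $\pm(x(\tau)-x(\tau'))$. Applying the previous inequality to the sets $\{|x|>s\}$ and integrating over $s>0$, we get
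$$
\|\partial x\|_1\geq\sum_{\text{edges }\tau\tau'}|x(\tau)-x(\tau')|\geq\nu\|x\|_1\ .
$$
The general case follows by density.
\end{proof}

\subsection*{The class $\alpha$}
For every $m\in\Z$ take copies $\Sigma_m$ of $\Sigma$ and $W_m$ of $W$. Using the maps $\rho_i$, attach the four boundary components of $W_m$ to
$$
\Sigma_m\ ,\quad\Sigma_{m+1}\ ,\quad\Sigma_{m+1}\ ,\quad\Sigma_{m+2}
$$
respectively. We obtain a connected infinite cyclic cover $\hB\to B$, whose deck group is generated by the shift $t\colon m\mapsto m+1$. Chains on $\hB$ thus form $\Lambda$-modules, and $G$ acts isometrically on $A$ through its quotient $\langle t\rangle$. The $G$-equivariant $A$-valued cochains on $\tB$ are the same as the $\Lambda$-linear ones on $\hB$. The cellular fundamental chains satisfy
\begin{equation}\label{jordan:eq}
\partial[W_0]=(1-t)^2[\Sigma_0]\ .
\end{equation}
Let $\alpha\in H_d(\hB;\Z)$ be the class of $[\Sigma_0]-[\Sigma_1]=(1-t)[\Sigma_0]$. We use the same letter for the corresponding real class.

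\begin{prop}\label{alpha:prop}
We have $t\alpha=\alpha$ and $\|\alpha\|_1=0$. Moreover, there is a $\Lambda$-linear detector $f$ on $\hB$ with $\langle\overline f,\alpha\rangle=1-t$. In particular, $\alpha$ is not $\ell^1$-invisible.
\end{prop}

\begin{proof}
The equality $t\alpha=\alpha$ is~\eqref{jordan:eq}. It implies that $m\alpha=(1+t+\dots+t^{m-1})\alpha$ is the class of $[\Sigma_0]-[\Sigma_m]$. Hence $\|\alpha\|_1\leq2\|\Sigma\|/m$ for every $m\geq1$.

We first construct $\Lambda$-linear \emph{cellular} cochains $f_0,f_0'$ on $\hB$, with values in $\Lambda$, such that
\begin{equation}\label{cell:eq}
\delta f_0=(1-t)^2f_0'\ ,\qquad f_0([\Sigma_0])=1\ .
\end{equation}
For an oriented cell $e$, let $e^*$ be the cochain which sends $t^me$ to $t^m$ for all $m$ and vanishes on the other cells. Take a positively oriented $d$-cell $e$ of $\Sigma_0$, and write $\delta e^*=\sum_\tau\lambda_\tau\tau^*$, where $\tau$ runs over the top cells of $W_0$ and $\lambda_\tau\in\Lambda$. Evaluation on $[W_0]$ gives $\sum_\tau\lambda_\tau=(1-t)^2$. Fix a top cell $\tau_0$ of $W_0$. Following a path from $\tau_0$ to $\tau$ in the dual graph of $W_0$, we find a signed sum $h_\tau$ of duals of interior cells with $\delta h_\tau=\tau^*-\tau_0^*$. Then $f_0=e^*-\sum_\tau\lambda_\tau h_\tau$ and $f_0'=\tau_0^*$ satisfy~\eqref{cell:eq}. Since $B$ is finite, they define bounded $G$-equivariant operators $f_0\colon L_d\to A$ and $f_0'\colon L_{d+1}\to A$ with $f_0\partial=(1-t)^2f_0'$.

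We now pass to singular cochains. By Lemma~\ref{iso:lemma}, $\partial L_{d+1}$ is closed in $L_d$, so $V=L_d/\partial L_{d+1}$ is a Banach space with an isometric $G$-action. Sending each $d$-cell of $\tB$ to its class in $V$ defines an equivariant cellular cocycle $q$. By Theorem~\ref{Min:thm}, the class of $q$ in $H^d(B;V)$ is represented by a bounded equivariant singular cocycle $q'\colon C_d(\tB)\to V$.

As $G$ acts freely on singular simplices, we may lift $q'$ orbit by orbit to a bounded equivariant cochain $\Psi\colon C_d(\tB)\to L_d$. The cochain $\Psi\partial$ takes values in $\partial L_{d+1}$. By Lemma~\ref{iso:lemma} again, there is a unique $\Psi'\colon C_{d+1}(\tB)\to L_{d+1}$ with $\partial\Psi'=\Psi\partial$, and it is bounded and equivariant. The cochain $f=f_0\Psi$ then satisfies
$$
\delta f=f_0\partial\Psi'=(1-t)^2f_0'\Psi'\ ,
$$
so it defines a $\Lambda$-linear detector on $\hB$.

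Finally, $f_0$ induces a map of $G$-modules $V\to\overline A$, which takes $q'$ to $\overline f$ and $q$ to the reduction of the cellular cochain $f_0$. These two cocycles therefore represent the same class in $H^d(B;\overline A)$, and $\langle\overline f,\alpha\rangle=f_0((1-t)[\Sigma_0])=1-t$. The last assertion follows from~\eqref{nonzero:eq} and Lemma~\ref{detect:lemma}.
\end{proof}

\begin{rem}
The same class shows that, for a given action, the conclusion of Theorem~\ref{integral:thm} is strictly stronger than the vanishing of the seminorm with coefficients in $L^\infty(\Omega;\Z)$. Replace the shifts $0,1,1,2$ in the definition of $\hB$ by $(0,0),(1,0),(1,1),(2,1)\in\Z\times\Z/m$. This gives an $m$-fold cyclic cover of $\hB$, with deck transformation $s$, in which the class $\beta$ of a lift of $\Sigma_0$ satisfies $(1-t)(1-st)\beta=0$. The transfer of $\alpha$ is
$$
(1+s+\dots+s^{m-1})(1-t)\beta=(t^{1-m}-t)\beta\ ,
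$$
so it has an integral representative of norm bounded independently of $m$. Let $\Omega$ be an essentially free action of $\pi_1(\hB)$ having all these deck groups $\Z/m$ as factors, such as the product of their inverse limit with a Bernoulli shift. Then $\alpha$ has zero seminorm with coefficients in $L^\infty(\Omega;\Z)$. Its image in $H^{\ell^1}_d(\pi_1(\hB);\Omega)$ is nevertheless non-zero, by integration and Proposition~\ref{alpha:prop}.
\end{rem}

\section{Proof of Theorem~\ref{counter:thm}}

The complex $\hB$ is infinite, and $\alpha$ dies in its compact quotient $B$. We will move the obstruction to a surface bundle over $B$, at the price of raising the degree by two.

\subsection*{A fibred $3$-manifold}
Let $S$ be a closed oriented hyperbolic surface with a pseudo-Anosov homeomorphism acting trivially on $H_1(S;\Z)$~\cite{Thu}. Its mapping torus $T$ is a closed hyperbolic $3$-manifold by Thurston's theorem~\cite{Ota}. Let $\hT=S\times\R$ be the associated infinite cyclic cover, and denote again by $t$ the generator of the deck group which adds $1$ to the second coordinate.

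Since $t$ acts trivially on $H_1(\hT;\Z)$, the map $H_1(\hT)\to H_1(T)$ is injective. Choose a loop $a$ in $\hT$, regarded as a singular $1$-simplex, which is non-zero in $H_1(\hT)$, and an integral $2$-chain $p$ with
$$
\partial p=(1-t)a\ .
$$

\begin{lemma}\label{c:lemma}
There is a bounded $\Lambda$-linear cocycle $c\colon C_2(\hT)\to A$ with $c(p)\in1+(1-t)A$.
\end{lemma}

\begin{proof}
Take a real $1$-cocycle on $T$ with value $1$ on the image of $a$. Since $C_1(\hT)$ is a free $\Lambda$-module, this cocycle is the reduction modulo $1-t$ of a $\Lambda$-linear cochain $y\colon C_1(\hT)\to\Lambda$. Then $\delta y=(1-t)c_0$ for a $\Lambda$-linear cochain $c_0$. As $\Lambda$ is a domain, $c_0$ is a cocycle and $c_0(p)=y(a)\in1+(1-t)\Lambda$. By Theorem~\ref{Min:thm} with $V=A$, there is a $\Lambda$-linear $h\colon C_1(\hT)\to A$ such that $c=c_0+\delta h$ is bounded. We have $c(p)=c_0(p)+(1-t)h(a)$, as required.
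\end{proof}

\subsection*{The space $Y$}
Let
$$
Y=(\hB\times\hT)/\langle(t,t^{-1})\rangle\ .
$$
This is a connected cover of $B\times T$, so it is aspherical. Choose a continuous function $\theta\colon\hB\to\R$ with $\theta\circ t=\theta+1$. The sum of $\theta$ and the $\R$-coordinate of $\hT$ descends to $Y$. Its zero set is an $S$-bundle over $B$, onto which $Y$ deformation retracts along the $\R$-direction. Hence $Y$ has the homotopy type of a finite complex.

For $x\in C_i(\hB)$ and $x'\in C_j(\hT)$, let $x\boxtimes x'\in C_{i+j}(Y)$ be the projection of the Eilenberg--Zilber shuffle product of $x$ and $x'$. We have
\begin{gather*}
\partial(x\boxtimes x')=\partial x\boxtimes x'+(-1)^ix\boxtimes\partial x'\ ,\qquad tx\boxtimes x'=x\boxtimes tx'\ ,\\
\|x\boxtimes x'\|_1\leq2^{i+j}\|x\|_1\|x'\|_1\ .
\end{gather*}
Let $z$ be an integral singular cycle representing $\alpha$. Since $t\alpha=\alpha$, there is an integral chain $w$ with $\partial w=(1-t)z$. By the formulas above,
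$$
\xi=z\boxtimes p-(-1)^d\,w\boxtimes a
$$
is an integral cycle of degree $d+2$.

\begin{lemma}\label{zero:lemma}
We have $\|[\xi]\|_1=0$.
\end{lemma}

\begin{proof}
The following two moves preserve the relations $\partial w=(1-t)z$ and $\partial p=(1-t)a$, and change $\xi$ by a boundary.
\begin{enumerate}
\item For $e\in C_{d+1}(\hB)$, replace $(z,w)$ by $(z-\partial e,\,w-(1-t)e)$. This subtracts $\partial(e\boxtimes p)$ from $\xi$.
\item For $e'\in C_2(\hT)$, replace $(a,p)$ by $(a-\partial e',\,p-(1-t)e')$. This subtracts $\partial(w\boxtimes e')$ from $\xi$.
\end{enumerate}
Let $\varepsilon>0$. Since $\|\alpha\|_1=0$, the first move gives a pair $(z',w')$ with $\|z'\|_1\leq\varepsilon$. Let $a_j$ be the singular $1$-simplex which runs $2^j$ times along $a$, and let $\tau_j$ be a singular triangle with $\partial\tau_j=2a_j-a_{j+1}$. The chain $e'=\sum_{j=0}^{l-1}2^{-j-1}\tau_j$ has norm at most $1$, and $a-\partial e'=2^{-l}a_l$. After the second move we get
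$$
\|[\xi]\|_1\leq2^{d+2}\Big(\varepsilon\,(\|p\|_1+2)+2^{-l}\|w'\|_1\Big)\ .
$$
We conclude by letting first $l\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{visible:lemma}
There is a detector $F$ on $Y$ with $\langle\overline F,[\xi]\rangle=1-t$.
\end{lemma}

\begin{proof}
Let $f$ and $c$ be given by Proposition~\ref{alpha:prop} and Lemma~\ref{c:lemma}. The cochains $f$, $f'$ and $c$ are $\Lambda$-linear, so $f\times c$ and $f'\times c$ are invariant under $(t,t^{-1})$. Hence $f\times c$ descends to a detector $F$ on $Y$.

By definition, $\overline F$ is the pullback of the cocycle $\overline f\otimes\overline c$ under the Alexander--Whitney map $C_*(Y)\to C_*(\hB)\otimes_\Lambda C_*(\hT)$. The shuffle product followed by the Alexander--Whitney map is chain homotopic to the identity. The homotopy is natural, so it descends to the tensor product over $\Lambda$. We may therefore compute $\overline F(\xi)$ by evaluating $\overline f\otimes\overline c$ on the cycle $z\otimes p-(-1)^dw\otimes a$. Only the summand of bidegree $(d,2)$ contributes, and it gives $\overline f(z)\,\overline c(p)=(1-t)\,\overline c(p)=1-t$ in $\overline A$.
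\end{proof}

\subsection*{Conclusion}
Let $n\geq4$, and write $n=d+2+2r$ with $d\in\{2,3\}$ and $r\geq0$. Set
$$
Z=Y\times S^{\times r}\ ,\qquad\zeta=[\xi]\times[S]\times\dots\times[S]\in H_n(Z)\ .
$$
The space $Z$ is aspherical and homotopy equivalent to a finite complex. The class $\zeta$ is integral, and $\|\zeta\|_1=0$ by Lemma~\ref{zero:lemma} and the boundedness of the shuffle product. By Theorem~\ref{Min:thm} there is a bounded real cocycle on $S$ with value $1$ on $[S]$. The cross product of $r$ copies of it with the detector of Lemma~\ref{visible:lemma} is a detector with value $1-t$ on $\zeta$. By~\eqref{nonzero:eq} and Lemma~\ref{detect:lemma}, $\zeta$ is not $\ell^1$-invisible.

This gives the examples of part (2) for $n\geq4$, and Proposition~\ref{alpha:prop} gives them for $n=2,3$. In degree $1$ there are none: loops span the first homology of any space, and in the notation of Lemma~\ref{zero:lemma} a loop $a$ bounds the $\ell^1$-chain $\sum_{j\geq0}2^{-j-1}\tau_j$.

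For part (1), Theorem~\ref{HL:thm} provides a closed oriented connected $n$-manifold $M$ with $\|M\|=0$ and a map $M\to Z$ taking $[M]$ to $m\zeta$, where $m\geq1$. Since $m\zeta$ is not $\ell^1$-invisible, neither is $M$.

It remains to consider an $n$-manifold $M$ with $\|M\|=0$ and $n\leq3$. If $n\leq2$, then $\pi_1(M)$ is amenable. If $n=3$, then $M$ is a connected sum of graph manifolds by geometrization, and so it is covered by three amenable open sets~\cite{GGH}. In both cases $M$ is $\ell^1$-invisible by Theorem~\ref{old:thm}. This completes the proof of Theorem~\ref{counter:thm}.

\begin{rem}
The manifolds of Theorem~\ref{HL:thm} are obtained by surgery, and we do not know whether a closed \emph{aspherical} manifold with zero simplicial volume must be $\ell^1$-invisible. Our construction also leaves open whether part (2) of Theorem~\ref{counter:thm} can be realized by finite complexes in degrees $2$ and $3$.
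\end{rem}

\end{document}
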